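\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dg}{^\circ}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[Quadrilateral meshes without conformal maps]
{Optimal angle bounds for quadrilateral meshes without conformal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Bishop's theorem that a simple
$n$-gon has a mesh of $O(n)$ quadrilaterals, computable in time $O(n)$,
whose new angles all lie between $60$ and $120$ degrees.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

We give a new proof of the following theorem of Bishop
\cite{Bishop-optimal}, which settled a problem of Bern and Eppstein.

\begin{thm}\label{main}
Let $\Omega$ be the interior of a simple polygon with $n$ vertices.
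In time $O(n)$ one can construct a mesh of $\Omega$ by $O(n)$
quadrilaterals in which every angle lies in $[60\dg,120\dg]$, with one
exception: an interior angle of $\Omega$ smaller than $60\dg$ is left
undivided, as an angle of a single quadrilateral.
\end{thm}

Neither bound can be improved. A regular hexagon has no quadrilateral
mesh with all angles below $120\dg$ \cite{BE}, and splitting a corner
slightly larger than $120\dg$ creates an angle not much larger than
$60\dg$.

The proof in \cite{Bishop-optimal} meshes part of a hyperbolic
tessellation, moves the mesh to $\Omega$ by conformal maps, and corrects
the resulting errors in the angles. It relies on the thick/thin
decomposition and the linear time conformal mapping algorithm of the long
paper \cite{Bishop-time}. We use none of these. Beyond textbook geometry,
we quote only that the medial axis of a simple polygon can be found in
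linear time \cite{CSW}, a fact on which \cite{Bishop-time} also depends.
That algorithm calls Chazelle's triangulation \cite{Chazelle}, and our own
constants are large, so the method is not meant to be practical. Running
times refer to exact real arithmetic, with square roots and trigonometric
functions at unit cost.

There are three steps. First, we place disks and sectors in $\Omega$ so
that the gaps between them have few sides: the cubes of the numbers of
sides add up to $O(n)$. Second, we show that a polygon with $m$ sides can
be meshed in time $O(m^3)$, by triangulating it and cutting each triangle
at its Fermat point. Each gap can therefore be meshed without regard to
the others. Third, we fill in the disks and sectors, at a cost
proportional to the number of vertices that the gaps have put on their
boundaries.

Much of this builds on earlier work. Dividing a polygon by tangent disks
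is the method of Bern, Mitchell and Ruppert \cite{BMR}; Bern and Eppstein
\cite{BE} used it to get the upper bound $120\dg$ in time $O(n\log n)$.
Regions that can absorb extra boundary vertices are the \emph{sinks} of
Bishop \cite{Bishop-PSLG}, who proved that the regular octagon is a sink
of linear cost. Lemma \ref{fan} is a variant of that result, and its
concentric layers are taken from \cite{Bishop-optimal,Bishop-PSLG}.
The kite in its proof is ``Mesh 1'' of \cite{Bishop-optimal}, and our
pattern for small angles resembles ``Mesh 2''. Lemma \ref{split} and the
idea of propagating points around the vertices of a triangulation are in
\cite{Bishop-nonobtuse}. Lemma \ref{levels} is a version of Frederickson's
topology tree \cite{Frederickson}, and Lemma \ref{bridge} uses the empty
diametral disks of Gabriel and Sokal \cite{GS}. As far as we know, the new
ingredients are the linear time packing of Section \ref{subdivision}, the
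use of the Fermat point in Section \ref{triangles}, and the way the two
are joined in Section \ref{gaps}.

\section{Nice quadrilaterals and fans}\label{nice}

A \emph{mesh} of a polygonal region is a finite family of convex
quadrilaterals whose union is the closed region, any two of which are
disjoint or meet in a common vertex or a common side. As in
\cite{Bishop-PSLG}, a quadrilateral is \emph{nice} if its angles lie in
$[60\dg,120\dg]$, and a mesh is nice if all its quadrilaterals are.

\begin{lemma}\label{split}
If $abcd$ is nice and $0<t<1$, the segment from $x=(1-t)a+tb$ to
$y=(1-t)d+tc$ cuts it into two nice quadrilaterals.
\end{lemma}

\begin{proof}
We have $y-x=(1-t)(d-a)+t(c-b)$. The vectors that point to a given side of
the line $ab$ and make an angle in $[60\dg,120\dg]$ with it form a convex
cone. This cone contains $d-a$ and $c-b$, hence $y-x$. The same argument
applies to the line $cd$.
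\end{proof}

This gives two operations on nice meshes. The \emph{$s$-fold refinement}
divides every edge into $s$ equal parts and every quadrilateral into $s^2$
nice ones. A \emph{strip} is a sequence of distinct quadrilaterals running
from boundary to boundary, each entered and left through opposite sides.
We can \emph{split} a strip lengthwise into $s$ strips by dividing each
edge it crosses into $s$ equal parts. This adds $s-1$ boundary vertices at
each end and changes nothing outside the strip.

A triangle with a chosen \emph{apex} is \emph{nice} if its two base angles
lie in $[60\dg,120\dg]$. Equivalently, every segment from the apex to the
base is within $30\dg$ of being perpendicular to the base. We will use the
following facts.
\begin{itemize}
\item A triangle with one base angle $60\dg$ and apex angle at most
$60\dg$ is nice.
\item Segments from the apex to the base cut a nice triangle into nice
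triangles. A segment parallel to the base cuts it into a nice triangle and
a nice trapezoid.
\item The apex angle of a nice triangle is at most $60\dg$, and each half
of the base subtends less than $40\dg$ at the apex. (If the height is $1$,
half the base has length at most $1/\sqrt3$, so it subtends at most
$1/\sqrt3$ radians.)
\end{itemize}

A \emph{fan} is a sequence of non-overlapping nice triangles with a common
apex, each sharing a full side with the next. Its \emph{angle} $\theta$ is
the sum of the apex angles, and its \emph{rim} is the union of the bases.
We consider two kinds. In a \emph{closed} fan, $\theta=360\dg$ and the last
triangle shares a full side with the first. In an \emph{open} fan,
$\theta<360\dg$, and the two unshared sides at the apex are called
\emph{free}.

\section{Chords from the medial axis}\label{chords}

An \emph{empty disk} is an open disk $D\subset\Omega$, and its
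\emph{contact points} are the points of $\partial D\cap\partial\Omega$.
A \emph{chord} is a segment joining two contact points of an empty disk.
Apart from its ends, it lies in that disk.

The \emph{medial axis} consists of the centers of the empty disks with at
least two contact points, together with the convex vertices of $\Omega$.
We recall its standard description \cite{Lee,CSW}. It is a tree with
$O(n)$ nodes and branches, and its leaves are the convex vertices. Inside
a branch the disk has exactly two contact points, and each of them either
stays at a vertex of $\Omega$ or moves monotonically within one side. (We
put a node wherever a contact point reaches or leaves a vertex.) A node
with $k\ge2$ contact points has $k$ branches, one for each pair of
cyclically consecutive contact points. The result we quote is this:

\begin{thm}[Chin, Snoeyink and Wang \cite{CSW}]\label{CSW}
The medial axis of a simple $n$-gon, together with the vertices or sides
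touched along each branch, can be computed in time $O(n)$.
\end{thm}

\begin{lemma}\label{cells}
In time $O(n)$ we can cut $\Omega$ along $O(n)$ non-crossing chords, each
supplied with an empty disk, into triangles and quadrilaterals, called
\emph{cells}. At most three sides of a cell are chords, and the others lie
on $\partial\Omega$.
\end{lemma}

\begin{proof}
If two disks centered on the medial axis overlap, the contact points of
each lie outside the other. So the line through the two crossing points of
the circles weakly separates the two sets of contact points. It follows
that chords of different disks do not cross.

At each node with three or more contact points, triangulate their convex
hull. Along each branch, the chord between the two contact points either
stays fixed or sweeps out a triangle or quadrilateral. Such a region has
one or two chords as sides, and its other sides are on $\partial\Omega$.
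Take all these regions as cells. They do not overlap, and the description
of the nodes shows that each of their chords has a cell on both sides.
Thus they cover $\Omega$.
\end{proof}

From now on only these chords are used. Next we group the cells into
larger and larger pieces.

\begin{lemma}\label{levels}
In time $O(n)$ we can find partitions $\cP_0,\dots,\cP_H$ of $\Omega$,
where $\cP_0$ consists of the cells and $\cP_H=\{\Omega\}$, so that:
\begin{enumerate}
\item each piece is a polygon bounded by at most three chords and by arcs
of $\partial\Omega$;
\item each piece of $\cP_{h+1}$ either belongs to $\cP_h$ or is cut by one
chord into two pieces of $\cP_h$;
\item the numbers of pieces $m_h=|\cP_h|$ satisfy $m_{h+1}\le\frac78m_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pieces of $\cP_h$ and the chords between them form a tree with
$m=m_h$ nodes, of degree at most $3$. Suppose $m\ge2$. At most $(m-2)/2$
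nodes have degree $3$, so at most $(m-2)/2$ edges join two such nodes.
Call the other edges admissible; there are at least $m/2$ of them. An
admissible edge shares a node with at most three other edges, so a greedy
maximal matching of admissible edges has size at least $m/8$. Merge the
matched pairs to form $\cP_{h+1}$. A merged piece has degree at most
$2+3-2=3$. The total time is $O(\sum m_h)=O(n)$.
\end{proof}

\section{A subdivision of the polygon}\label{subdivision}

A \emph{sector} at $p\in\partial\Omega$ is a closed circular sector in
$\overline\Omega$, centered at $p$, that meets $\partial\Omega$ exactly in
its two bounding radii and contains no vertex of $\Omega$ except possibly
$p$. An \emph{obstacle} is a sector or a closed disk contained in
$\Omega$. Given a family of obstacles, the components of $\Omega$ minus
their union are the \emph{gaps}. The points where obstacles touch divide
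their circular boundaries into \emph{arcs}, and $d(G)$ denotes the number
of arcs on the boundary of a gap $G$.

\begin{lemma}\label{packing}
In time $O(n)$ we can find a family of obstacles, including a sector at
each vertex of $\Omega$, so that:
\begin{enumerate}
\item two obstacles are disjoint or externally tangent at a point of
$\Omega$, and each disk touches at least two other obstacles;
\item each gap is a Jordan domain, bounded by arcs and by segments of
$\partial\Omega$ joining two sectors;
\item $\sum_G d(G)^3=O(n)$.
\end{enumerate}
\end{lemma}

Throughout the construction, each gap will be a Jordan domain whose
boundary consists alternately of nondegenerate subarcs of
$\partial\Omega$, called \emph{shores}, and crosscuts of $\Omega$ made of
arcs, called \emph{walls}. (At the start, the only gap is $\Omega$, with
one closed shore and no walls.) The basic step joins two walls by a disk.

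\begin{lemma}\label{bridge}
Suppose two different walls of a gap $G$ meet an empty disk $D$. In time
$O(d(G)^2)$ we can find a closed disk $B$ that lies in $G$ except for two
points, which are on different walls.
\end{lemma}

\begin{proof}
Give $D$ its hyperbolic metric $\rho$, whose closed balls are Euclidean
disks compactly contained in $D$. Choose points $x,y\in D$ on different
walls with $\rho(x,y)$ as small as possible. The minimum exists because
different walls are a positive Euclidean distance apart, which forces
$\rho(x,y)\to\infty$ as $x$ or $y$ tends to $\partial D$.

Let $B$ be the closed hyperbolic ball having the geodesic from $x$ to $y$
as a diameter. Any other point $z\in B$ has $\rho(z,x)<\rho(x,y)$ and
$\rho(z,y)<\rho(x,y)$, so by minimality it lies on no wall of $G$. Since
$B\subset\Omega$, the connected set $B\setminus\{x,y\}$ misses
$\partial G$. It thus lies in $G$ or in one component of
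$\Omega\setminus\overline G$. Each such component is cut off by a single
wall, whereas $x$ and $y$ are on different walls. So it lies in $G$.

To find $x$ and $y$, examine every pair of arcs. At each of its ends, a
shortest geodesic between two arcs is perpendicular to the arc or meets
an endpoint of it, so each pair takes constant time.
\end{proof}

Adding $B$ as an obstacle divides $G$ into two gaps of the same kind, each
with at least one shore. It creates just two tangencies, and it raises the
total number of arcs by $4$.

\begin{proof}[Proof of Lemma \ref{packing}]
Cut each quadrilateral cell along a diagonal, and let $\delta$ be the
smallest altitude of any triangle in the resulting triangulation of
$\Omega$. At each corner of a cell there is a sector of any radius less
than $\delta$, and it contains no other corner.

Suppose $p$ is a corner that has no sector yet. Then $p$ lies inside a
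shore of some gap $G$. To \emph{add a sector at $p$}, we use half the
smaller of $\delta$ and the distance from $p$ to the walls of $G$ as the
radius. The new sector misses all earlier obstacles. It divides the shore
in two and gives $G$ a new wall, consisting of one arc.

We work down from level $h=H$ to level $h=0$ of Lemma \ref{levels},
keeping the following true at level $h$.
\begin{quote}
The sectors are centered exactly at the ends of the chords that separate
pieces of $\cP_h$, and each gap has all its shores in a single piece of
$\cP_h$.
\end{quote}
We say the gap \emph{belongs} to that piece, although it need not be
contained in it. A piece is bounded by at most three chords, so it
contains at most three shores.

Suppose a piece $\pi\in\cP_{h+1}$ is cut by the chord $pq$ into
$\pi',\pi''\in\cP_h$, and let $D$ be the empty disk of this chord. Add
sectors at $p$ and $q$ if they are not already present. Now $\pi$ contains
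at most five shores, and each lies on one side of $pq$.

If a gap $G$ belonging to $\pi$ has shores on both sides, then in going
around $\partial G$ we change sides at least twice. Hence two different
walls of $G$ join one side to the other. Both must cross the chord, so
both meet $D$, and we add the disk given by Lemma \ref{bridge}. Repeat
this as long as such a gap exists. Each repetition increases the number of
gaps belonging to $\pi$, and each gap has a shore of its own. So we stop
after at most four disks, and then each of these gaps belongs to $\pi'$ or
to $\pi''$. Gaps belonging to other pieces are not affected.

Let $d(\pi)$ be the sum of $d(G)$ over the gaps belonging to $\pi$, before
$\pi$ is cut. We have added at most two sectors and four disks, so
\[
 d(\pi')+d(\pi'')\le d(\pi)+18,
\]
and therefore $d(\pi')^3+d(\pi'')^3\le(d(\pi)+18)^3$. Put
$a_h=\bigl(\sum_{\pi\in\cP_h}d(\pi)^3\bigr)^{1/3}$. Minkowski's inequality
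gives $a_h\le a_{h+1}+18\,m_{h+1}^{1/3}$. Since $a_H=0$ and the $m_h$
decrease geometrically,
\begin{equation}\label{moment}
 \sum_{\pi\in\cP_h}d(\pi)^3
 \le\Bigl(18\sum_{i>h}m_i^{1/3}\Bigr)^3=O(m_h).
\end{equation}

Store each gap as a cyclic list of arcs and shores, and number the corners
of the cells in order along $\partial\Omega$, so that a shore can be
compared with $p$ and $q$ in constant time. Cutting $\pi$ then takes time
$O(1+d(\pi)^2)$. By (\ref{moment}), the total time is $O(\sum m_h)=O(n)$.

Finally, at level $0$, add sectors at the vertices of $\Omega$ that still
lack one. This adds $O(1)$ arcs per cell and makes every shore a straight
segment. Thus (1) and (2) hold, and (3) follows from (\ref{moment}) with
$h=0$.
\end{proof}

\section{Meshing the fans}\label{fans}

\begin{lemma}\label{fan}
Suppose $F$ is a fan with $k$ triangles and angle $\theta$, and divide
each base into four equal parts. In time $O(k)$ we can mesh $F$ by $O(k)$
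quadrilaterals so that the mesh edges on the rim are exactly these $4k$
parts. All angles lie in $[60\dg,120\dg]$, except that if $\theta<60\dg$,
the angle at the apex is left undivided.
\end{lemma}

\begin{proof}
Let $v$ be the apex and $N=4k$. We first build a \emph{core}. This is a
fan of angle $\theta$ and of the same kind as $F$, with a mesh of size
$O(N)$ that satisfies the angle bounds and has exactly $N$ rim edges, each
subtending less than $40\dg$ at $v$. We then connect a small copy of the
core to the rim of $F$.

For $0<\alpha\le120\dg$, let $K_\alpha$ be the kite $vaxb$ made of two
congruent triangles $vxa$ and $vxb$ with angle $\alpha/2$ at $v$ and
$60\dg$ at $x$. It is a fan of two triangles. As a quadrilateral, its
angles are
\[
 \alpha,\qquad 120\dg-\alpha/2,\qquad 120\dg,\qquad 120\dg-\alpha/2,
\]
so it is nice if $\alpha\ge60\dg$.

\emph{The core when $\theta\ge60\dg$.}
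Let $\ell=\lceil\theta/120\dg\rceil$. Then $\ell\le k$ and
$60\dg\le\theta/\ell\le120\dg$. Place $\ell$ copies of $K_{\theta/\ell}$
side by side around $v$ and take the $2$-fold refinement. This has
$4\ell\le N$ rim edges, each subtending less than $40\dg$. If the fan is
open, a strip of two quadrilaterals runs from the rim to a free side, and
splitting it adds any desired number of rim edges. If the fan is closed,
a strip of four quadrilaterals runs from rim to rim, and splitting it adds
any desired even number. See Figure \ref{cores}. In either case we can
reach exactly $N$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=2]
\fill[gray!25] (-.866,0)--(0,.5)--(.866,0)--(.866,.5)--(0,1)--(-.866,.5)--cycle;
\draw[thick] (30:1)--(90:1)--(150:1)--(210:1)--(270:1)--(330:1)--cycle;
\draw[thick] (0,0)--(90:1) (0,0)--(210:1) (0,0)--(330:1);
\draw (-.866,0)--(0,.5)--(.866,0);
\draw (.433,.75)--(.433,-.25)--(-.433,-.75);
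\draw (-.433,.75)--(-.433,-.25)--(.433,-.75);
\node[below] at (0,0) {$v$};
\end{tikzpicture}
\hspace{2cm}
\begin{tikzpicture}[scale=2]
\fill[gray!25] (0,2.4)--(-.191,2.366)--(-.191,1.11)--(-.367,1.008)--(-.301,.826)--(0,1)--cycle;
\draw[thick] (0,0)--(-.821,2.255)--(0,2.4)--(.821,2.255)--cycle;
\draw[thick] (-.301,.826)--(0,1)--(.301,.826) (0,1)--(0,2.4);
\draw (0,1)--(-.191,1.11)--(-.367,1.008) (-.191,1.11)--(-.191,2.366);
\node[below] at (0,0) {$v$};
\node[left] at (-.301,.80) {$a$};
\node[right] at (.301,.80) {$b$};
\node[below] at (0,.97) {$x$};
\node at (-.28,1.19) {$c$};
\node[left] at (-.367,1.02) {$e$};
\node[left] at (-.821,2.255) {$a'$};
\node[right] at (.821,2.255) {$b'$};
\node[above] at (.04,2.4) {$x'$};
\node[above] at (-.191,2.366) {$t$};
\end{tikzpicture}
\caption{The core of a closed fan (left) and of a fan with
$\theta<60\dg$ (right). The shaded strip is split to supply more rim
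edges.}\label{cores}
\end{figure}

\emph{The core when $\theta<60\dg$.}
Start with the single kite $K_\theta$, which must not be subdivided.
Extend $va$, $vx$, $vb$ to points $a'$, $x'$, $b'$ on a larger circle
about $v$. The quadrilaterals $xaa'x'$ and $xbb'x'$ have angles $120\dg$,
$60\dg+\theta/2$, $90\dg-\theta/4$, $90\dg-\theta/4$, so they are nice.

Inside $xaa'x'$, take a point $c$ near $x$ on the bisector of the angle at
$x$. Draw $xc$, draw $ce$ parallel to $xa$ with $e\in aa'$, and draw $ct$
parallel to $xx'$ with $t\in a'x'$. This cuts $xaa'x'$ into three nice
pieces. Indeed, $cea't$ has the same angles as $xaa'x'$, while the
trapezoids $xaec$ and $xctx'$ have angle $60\dg$ at $x$, angle $120\dg$ at
$c$, and otherwise an angle of $xaa'x'$ and its supplement. The two
trapezoids form a strip from the rim edge $tx'$ to the edge $ae$ on a free
side. Splitting it raises the number of rim edges from $3$ to $N$. Each
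subtends at most $\theta/2<30\dg$.

\emph{Connecting the core to the rim.}
Put $v$ at the origin. After rotating, the prescribed points on the rim of
$F$ have arguments $0=\varphi_0<\dots<\varphi_N=\theta$, and the rim
vertices of the core have arguments $0=\psi_0<\dots<\psi_N=\theta$. (For a
closed fan the first and last points coincide.) In both lists, consecutive
terms differ by less than $40\dg$.

Choose $r>0$ less than the distance from $0$ to the rim of $F$, and shrink
the core to lie within distance $2^{-73}r$ of $0$. For $0\le i\le72$ and
$0\le j\le N$, let $z_{i,j}$ be the point with
\[
 |z_{i,j}|=2^{-i}r,\qquad
 \arg z_{i,j}=\varphi_j+\tfrac{i}{72}(\psi_j-\varphi_j).
\]
Join $z_{i,j}$ to $z_{i,j+1}$ and to $z_{i+1,j}$ whenever these are
defined. Join $z_{0,j}$ radially to the rim of $F$, and $z_{72,j}$
radially to the rim of the core. This gives $74$ layers of $N$
quadrilaterals.

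A quadrilateral in the outermost layer is a nice triangle with an
isosceles tip removed. It keeps the two base angles, and its other angles
are between $90\dg$ and $110\dg$. A quadrilateral in the innermost layer
is an isosceles triangle with a nice tip removed. Two of its angles are
supplements of base angles of the tip, and the others are between $70\dg$
and $90\dg$.

For the remaining layers, consider the triangle $0,z_{i,j},z_{i+1,j}$.
Its angle at $0$ is at most $360\dg/72=5\dg$. Its angle at $z_{i,j}$ is no
larger, since $|z_{i+1,j}|\le|z_{i,j}-z_{i+1,j}|$. So the edge
$z_{i,j}z_{i+1,j}$ is within $10\dg$ of the radial direction at both ends.
The edge $z_{i,j}z_{i,j+1}$ is within $20\dg$ of the tangential direction
at both ends. Hence the closed path
$z_{i+1,j}\,z_{i,j}\,z_{i,j+1}\,z_{i+1,j+1}$ turns left by between $60\dg$
and $120\dg$ at each corner, and bounds a positively oriented nice
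quadrilateral. The boundaries of the quadrilaterals in one layer add up to
the boundary of that layer, so adding winding numbers shows that they
cover it without overlap.
\end{proof}

\section{Meshing the triangles}\label{triangles}

\begin{lemma}\label{cubic}
A simple $m$-gon $P$ whose interior angles are all at least $60\dg$ has a
nice mesh with $O(m^3)$ quadrilaterals, which can be found in time
$O(m^3)$.
\end{lemma}

\begin{proof}
Triangulate $P$ by diagonals, using any elementary method. We will cut
each triangle $\Delta=V_1V_2V_3$ into three open fans, one at each vertex.
The key observation is that if a triangle has an angle of $120\dg$, the
bisector of that angle cuts it into two nice triangles, whose apexes are
the other two vertices.

If all angles of $\Delta$ are less than $120\dg$, let $X$ be its Fermat
point, the interior point at which each side subtends $120\dg$. Join $X$
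to the vertices and bisect the three angles at $X$. This gives six nice
triangles, two at each vertex.

If the angle at $V_3$ is at least $120\dg$, the other two angles are less
than $60\dg$. So there are points $H_1,H_2$ on $V_1V_2$, with $H_1$ nearer
to $V_1$, such that $V_3H_1H_2$ is equilateral. Take $V_3$ as its apex.
The triangles $V_1H_1V_3$ and $V_2H_2V_3$ have angle $120\dg$ at $H_1$ and
$H_2$, and we bisect these angles. This gives five nice triangles, three
at $V_3$ and one at each other vertex. See Figure \ref{fermat}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.1]
\draw (-1.732,-1)--(2.252,-1.3)--(0,1.3)--cycle;
\draw (0,0)--(-1.732,-1) (0,0)--(2.252,-1.3) (0,0)--(0,1.3);
\draw[very thick] (0,0)--(0,-1.130) (0,0)--(.751,.433) (0,0)--(-.682,.394);
\draw[dashed] (1.126,-1.215)--(1.126,-.65)--(1.501,-.433);
\node[below] at (-1.732,-1) {$V_1$};
\node[below] at (2.252,-1.3) {$V_2$};
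\node[above] at (0,1.3) {$V_3$};
\node at (.42,0) {$X$};
\end{tikzpicture}
\hspace{.3cm}
\begin{tikzpicture}[scale=1.05]
\draw (-2.6,0)--(2.9,0)--(0,1.2)--cycle;
\draw (-.693,0)--(0,1.2)--(.693,0);
\draw[very thick] (-1.094,.695)--(-.693,0)--(.693,0)--(1.119,.737);
\draw[dashed] (-.547,.948)--(-.346,.6)--(.346,.6)--(.559,.968);
\draw[dashed] (.2,0)--(0,1.2);
\node[below] at (-2.6,0) {$V_1$};
\node[below] at (2.9,0) {$V_2$};
\node[above] at (0,1.2) {$V_3$};
\node[below] at (-.693,0) {$H_1$};
\node[below] at (.693,0) {$H_2$};
\end{tikzpicture}
\caption{Cutting a triangle into three fans. The rims are bold. Two rings
and a spoke are dashed.}\label{fermat}
\end{figure}

A \emph{ring} is a copy of the rim of one of these fans, shrunk towards
its apex. It runs from one side of $\Delta$ to another. A \emph{spoke} is
a segment from an interior point of $H_1H_2$ to $V_3$. Call the rim
vertices on $\partial\Delta$ the \emph{seeds} of $\Delta$; there are at
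most four. Every point of $\partial\Delta$ other than a vertex or a seed
is an end of exactly one ring or spoke.

From each seed that lies on a diagonal, draw a path into the triangle on
the other side, as follows. On entering a triangle at one of its seeds,
stop. On entering at the end of a spoke, draw the spoke and stop. On
entering at the end of a ring, draw the ring and continue into the next
triangle, or stop if we have reached $\partial P$. A path never leaves a
triangle by the side it entered, and the triangles are joined in the
pattern of a tree. So each of the $O(m)$ paths visits each triangle at
most once.

Next, for each vertex $V$ of $P$, start on a side of $P$ very close to $V$
and follow rings around $V$ until reaching the other side at $V$. If we
start close enough, these rings lie inside all those drawn before. They
cut off an open fan at $V$, whose angle is the interior angle of $P$.

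The rest of $P$ has been cut into nice trapezoids, since the spokes divide
nice triangles into nice triangles and the rings are parallel to their
bases. The pieces meet edge to edge. Along a diagonal, the paths ensure
that both sides have the same vertices. Inside a triangle $\Delta$, a ring
continues from each triangle of a fan to the next, and no vertex has been
added to a base shared by two fans. Each $\Delta$ contains $O(m)$ rings
and $O(m)$ spokes, so there are $O(m^3)$ trapezoids, and they can be
listed in time $O(m^3)$.

Take the $4$-fold refinement of the trapezoids, and mesh the fans at the
vertices of $P$ by Lemma \ref{fan}. These fans have angle at least
$60\dg$, so their meshes are nice. Their free sides lie on $\partial P$,
so the vertices added there do not have to match anything.
\end{proof}

\section{Meshing the gaps and obstacles}\label{gaps}

It remains to turn the obstacles into fans and the gaps into polygons.

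\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{packing}. Divide each arc into three equal subarcs, and
consider a subarc $ST$, with center $v$ and angle $\varphi<120\dg$. Let
$M$ be the point on the ray from $v$ bisecting the subarc for which
$\angle vSM=\angle vTM=60\dg$. The triangles $vSM$ and $vTM$ are nice,
with apex $v$. By the law of sines,
\[
 \frac{|vM|}{|vS|}=\frac{\sin60\dg}{\sin(60\dg+\varphi/2)}<1,
\]
so $M$ is inside the obstacle. Replace the subarc by the path $SMT$.

Each disk becomes a closed fan, and each sector becomes an open fan with
its free sides on $\partial\Omega$. Apart from its ends, each path $SMT$
lies in the interior of its obstacle, strictly between the radii $vS$ and
$vT$. So the paths meet each other and $\partial\Omega$ only at their
ends, and each gap $G$ grows to a simple polygon $\widehat G$ with at most
$7d(G)$ vertices. The fans and these polygons tile $\overline\Omega$. The
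interior angles of $\widehat G$ are:
\begin{itemize}
\item $180\dg-2\cdot60\dg=60\dg$, where two obstacles are tangent;
\item $180\dg-60\dg=120\dg$, at an end of a shore;
\item $360\dg-2\cdot60\dg=240\dg$, between two subarcs of the same arc;
\item $360\dg-2(120\dg-\varphi/2)=120\dg+\varphi$, at a point $M$.
\end{itemize}
All are at least $60\dg$. So we may mesh each $\widehat G$ by Lemma
\ref{cubic}, using $O(\sum_Gd(G)^3)=O(n)$ quadrilaterals and time in all.
No two of these polygons share an edge, so the meshes do not conflict.

The meshes put $O(n)$ vertices on the rims of the fans. Joining each of
these to the apex of its fan gives fans with $O(n)$ triangles in total,
whose bases are exactly the mesh edges on the rims. Now take the $4$-fold
refinement of the mesh of every $\widehat G$, and mesh every fan by Lemma
\ref{fan}. The meshes agree along the rims, and two fans meet at most in a
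common vertex. We have obtained, in time $O(n)$, a mesh of $\Omega$ by
$O(n)$ quadrilaterals.

An angle outside $[60\dg,120\dg]$ occurs only at the apex of a fan of
angle less than $60\dg$. Such an apex is a vertex of $\Omega$, the angle
of the fan is the interior angle there, and Lemma \ref{fan} leaves it
undivided.
\end{proof}

Theorem \ref{CSW} enters only through the running time of Lemma
\ref{cells}. With Lee's simpler medial axis algorithm \cite{Lee} in its
place, the same construction gives a mesh of size $O(n)$ in time
$O(n\log n)$, without appeal to linear time triangulation. Unlike the
construction in \cite{Bishop-optimal}, ours gives no information about
aspect ratios, which Theorem \ref{main} does not restrict.

\end{document}
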